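\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{hyp}{Assumption}
\newcommand{\bP}{\mathbf P}\newcommand{\bE}{\mathbf E}
\newcommand{\bbP}{\mathbb P}\newcommand{\bbE}{\mathbb E}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}\newcommand{\tf}{\mathtt F}
\newcommand{\ga}{\alpha}\newcommand{\gb}{\beta}\newcommand{\gl}{\lambda}
\newcommand{\go}{\omega}\newcommand{\gs}{\sigma}\newcommand{\gep}{\varepsilon}
\newcommand{\Ui}{\Upsilon_\infty}\newcommand{\cG}{\mathcal G}
\newcommand{\cop}{\mathrm{cop}}\newcommand{\pin}{\mathrm{pin}}
\newcommand{\ccop}{\mathbf C^{\cop}}\newcommand{\cpin}{\mathbf C^{\pin}}
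\newcommand{\cq}{c_{\mathrm q}}\newcommand{\ca}{c_{\mathrm a}}
\DeclareMathOperator{\Cov}{Cov}

\title[Critical curves beyond Gaussian environments]{On the critical curves of the Pinning and Copolymer models beyond Gaussian environments and polynomial tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the critical curves of the copolymer and pinning models at weak coupling, for a renewal process with finite mean and dependent charges. Berger and Poisat found their asymptotics for Gaussian charges with summable and invertible covariance. We prove the same formulas for every stationary sequence whose log-Laplace transform is uniformly quadratic near zero and whose spectral density is bounded, and continuous at the origin. This covers functions of Gaussian sequences, linear processes, $\phi$-mixing sequences, geometrically ergodic Markov chains and Ising chains. Counterexamples show that none of these conditions can be omitted. We then remove the assumption on the tail of the renewal. The exponent $1/(1+\ga)$ has to be replaced by an explicit scale-dependent exponent, and the critical curve may have no slope at the origin, even for IID charges.
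\end{abstract}
\maketitle

\section{Introduction}

Intervals of sites are sets of integers. Integrals of functions of $\theta$ are over $[-\pi,\pi]$, against $d\theta/2\pi$.

\subsection{The copolymer and pinning models}\leavevmode

\smallskip\noindent{\it Renewal sequence.}
Under $\bP$, let $\tau=\{0=\tau_0<\tau_1<\cdots\}$ be a renewal process with inter-arrival law $K$ on $\N=\{1,2,\dots\}$. We always suppose that $K$ is aperiodic and that
\[
\mu:=\bE[\tau_1]<\infty ,
\]
so that $u(n):=\bP(n\in\tau)\to1/\mu$. Put $\delta_n=\ind_{\{n\in\tau\}}$. Each excursion $(\tau_{i-1},\tau_i]$ receives an independent fair label in $\{0,1\}$, and $\Delta_n$ is the label of the excursion containing $n$.

\smallskip\noindent{\it Disorder sequence.}
Under $\bbP$, let $\go=(\go_n)_{n\in\Z}$ be stationary, centered and square integrable, with $\rho_n=\bbE[\go_0\go_n]$ and $\Upsilon=(\rho_{i-j})_{i,j\in\Z}$. For a finitely supported sequence $a$, set
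\[
Q(a)=\langle a,\Upsilon a\rangle,\qquad \Phi(a)=\log\bbE\big[e^{\langle a,\go\rangle}\big],\qquad \Sigma(a)=\sum_n a_n .
\]

\begin{hyp}\label{h1}
We have $\rho_n=\int e^{in\theta}f$, where $f$ is bounded, and continuous at $0$. We write $\Ui=f(0)\ge0$ and $\bar f=\|f\|_\infty$.
\end{hyp}

\begin{hyp}\label{h2}
For every $\gep>0$ there is $t_0>0$ such that, for $t\in[0,t_0]$, all finite $S\subset\Z$ and all $a\in[-1,1]^S$,
\[
\big|\Phi(ta)-\tfrac12t^2Q(a)\big|\le\gep t^2|S| .
\]
\end{hyp}

Summable correlations satisfy Assumption \ref{h1}, with $\Ui=\sum_n\rho_n$. Assumption \ref{h2} is automatic for Gaussian sequences. For IID sequences it says that $|\go_0|$ has an exponential moment.

\smallskip
{\bf The two models.} For $\gl,\gb>0$ and $h\in\R$, the partition functions are
\[
Z^{\cop}_N=\bE\Big[e^{-2\gl\sum_{n=1}^N(\go_n+h)\Delta_n}\delta_N\Big],\qquad
Z^{\pin}_N=\bE\Big[e^{\sum_{n=1}^N(\gb\go_n+h)\delta_n}\delta_N\Big].
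\]
In both cases the quenched free energy $\tf=\lim_N\frac1N\bbE\log Z_N=\sup_N\frac1N\bbE\log Z_N$ exists by superadditivity. The quenched critical curves are
\[
h_c^{\cop}(\gl)=\sup\{h:\tf^{\cop}>0\},\qquad h_c^{\pin}(\gb)=\inf\{h:\tf^{\pin}>0\}.
\]
The annealed curves $h_{\rm a}^{\cop}$, $h_{\rm a}^{\pin}$ are defined in the same way from $\limsup_N\frac1N\log\bbE Z_N$.

\subsection{The main results}
With $\hat K(\theta)=\bE[e^{i\theta\tau_1}]$, define
\[
\ccop=\frac1\mu\bE\Big[\sum_{n,m=1}^{\tau_1}\rho_{n-m}\Big],\qquad
\cpin=\frac{\Ui}\mu+\int f\,\frac{1-|\hat K|^2}{|1-\hat K|^2}.
\]
For summable correlations $\cpin=\sum_n\rho_nu(|n|)$ (see Appendix \ref{appA}), so these are the constants of \cite{BP}. For $s\in[0,1]$ let
\[
m^{\cop}(s)=\max\Big\{s\Ui\,;\,\frac{s\Ui+\ccop}2\Big\},\qquad
m^{\pin}(s)=-\frac{\cpin}2+\frac{(1-s)\Ui}{2\mu}.
\]

\subsubsection{Polynomial tails}
Most of the literature takes $K$ regularly varying with index $-(1+\ga)$. For IID charges of unit variance and $\ga\in(0,1)$, the slope of $h_c^{\cop}$ at the origin is that of a continuum model \cite{BdH,CG}. It is at least the Monthus value $1/(1+\ga)$ \cite{BG}. For $\ga>1$, the lower bound $\frac{2+\ga}{2(1+\ga)}$ of \cite{BdHO} was proved to be the true slope in \cite{BCPSZ}, where the pinning model is also treated.

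The work closest to ours is that of Berger and Poisat \cite{BP}. They obtained \eqref{main} below for Gaussian charges with $\sum|\rho_n|<\infty$ and $\Upsilon$ invertible. Their proof relies on Gaussian shifts, interpolation and integration by parts. For the properties of the localized phase of the Gaussian pinning model, invertibility is known to be unnecessary \cite{GLZ}. Particular non-Gaussian correlated environments are studied in \cite{B14,BL,CCP}. We know of no sharp weak coupling result at finite mean for such environments.

\begin{theorem}\label{th1}
Suppose that $\mu<\infty$ and
\begin{equation}\label{tail}
K(n)=n^{-(1+\ga)+o(1)}\quad\text{for some }\ga\in[1,\infty).
\end{equation}
Under Assumptions \ref{h1} and \ref{h2},
\begin{equation}\label{main}
\lim_{\gl\downarrow0}\frac{h_c^{\cop}(\gl)}\gl=m^{\cop}\Big(\frac1{1+\ga}\Big),\qquad
\lim_{\gb\downarrow0}\frac{h_c^{\pin}(\gb)}{\gb^2}=m^{\pin}\Big(\frac1{1+\ga}\Big).
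\end{equation}
Moreover $h_{\rm a}^{\cop}(\gl)/\gl\to m^{\cop}(1)$ and $h_{\rm a}^{\pin}(\gb)/\gb^2\to m^{\pin}(1)$.
\end{theorem}

Recall that $\go$ is $\phi$-mixing if $\phi(n):=\sup|\bbP(B\,|\,A)-\bbP(B)|\to0$, where $A$ ranges over events of positive probability depending on $(\go_i)_{i\le0}$, and $B$ over events depending on $(\go_i)_{i\ge n}$.

\begin{proposition}\label{ex}
Both assumptions hold for the following centered stationary sequences.
\begin{itemize}
\item[(a)] Bounded $\phi$-mixing sequences with continuous spectral density, whatever the mixing rate.
\item[(b)] $\go_n=g(X_n)$, where $X$ is a standard stationary Gaussian sequence with continuous spectral density, $g$ is measurable and $|g(X_0)|$ has an exponential moment.
\item[(c)] $\go_n=\sum_j\psi_j\xi_{n-j}$, where $\psi\in\ell^1(\Z)$, the $\xi_j$ are IID and centered, and $|\xi_0|$ has an exponential moment.
\item[(d)] $\go_n=g(X_n)$, where $g$ is bounded and $X$ is a geometrically ergodic Markov chain.
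\item[(e)] The spins of a ferromagnetic Ising chain in zero field, with summable translation invariant pair couplings and free boundary conditions, provided that $\sum_n\rho_n<\infty$.
\end{itemize}
\end{proposition}

We add three comments.

\smallskip\noindent{\bf 1.} Class (b) alone contains the settings of both \cite{BCPSZ} and \cite{BP}. It also contains $\pm1$ charges with power law correlations, and sequences with $\Ui=0$.

\smallskip\noindent{\bf 2.} For negative correlations, \cite{BP} gives only the lower bound $h_{\rm a}^{\cop}(\gl)\ge m^{\cop}(1)\gl$ and leaves the annealed copolymer open. Theorem \ref{th1} shows that this bound is asymptotically sharp. In both models, the quenched and annealed limits differ if and only if $\Ui>0$. The annealed pinning limit was known for summable Gaussian correlations \cite{Po}.

\smallskip\noindent{\bf 3.} One might hope that \eqref{main} holds whenever $\sum_n\rho_n$ converges. This is false, and each of our three conditions plays a role.

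\begin{proposition}\label{cex}
Assume \eqref{tail} and $K(1)>0$.
\begin{itemize}
\item[(i)] If $\go$ is Gaussian and has no bounded spectral density, then $h_c^{\cop}(\gl)=\infty$ for all $\gl>0$.
\item[(ii)] There are Gaussian sequences with bounded spectral density, $\sum_{|n|\le N}\rho_n\to1$ and $\ccop\le2$, for which $\liminf_{\gl\downarrow0}h_c^{\cop}(\gl)/\gl$ is as large as we wish.
\item[(iii)] Let $X$ be a stationary irreducible aperiodic Markov chain on a countable set, with marginal $\pi$, that is not geometrically ergodic. If $o$ is a state and $\go_n=\ind_{\{X_n=o\}}-\pi(o)$, then $h_c^{\cop}(\gl)=\pi(o)$ for all $\gl>0$.
\end{itemize}
\end{proposition}

Thus, for countable chains, \eqref{main} holds for all bounded observables exactly when the chain is geometrically ergodic. In (iii) the correlations may well be summable. Parts (i) and (iii) are instances of the infinite disorder phenomenon found by Berger \cite{B13,B14}.

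In some cases our estimates show that the limit is reached at positive coupling.

\begin{proposition}\label{exact}
Let $\go$ be Gaussian with non-negative summable correlations. Let $K$ be regularly varying with index $-(1+\ga)$, with $\sum_nK(n)^{1/(1+\ga)}<\infty$. If $\ccop<\frac{\Ui}{1+\ga}$, then $h_c^{\cop}(\gl)=\frac{\Ui}{1+\ga}\gl$ for all small $\gl$.
\end{proposition}

\subsubsection{General renewal processes}
We now drop \eqref{tail}. For $t\ge1$ and $d\in\N$ let
\[
w_t(d)=t\,\bP\big(dt<\tau_1\le(d+1)t\big),\qquad W_t(s)=\sum_{d\ge1}w_t(d)^s,\qquad
\zeta(t)=\inf\{s>0:W_t(s)\le1\}.
\]
We always have $\limsup_{t\to\infty}\zeta(t)\le1/2$, and $\zeta(t)\to1/(1+\ga)$ under \eqref{tail}.

\begin{theorem}\label{th2}
Let $K$ be any aperiodic law with finite mean, and let $\go$ belong to class {\rm(a)}, {\rm(b)} or {\rm(c)}. Then, as $\gb,\gl\downarrow0$,
\begin{gather*}
\frac{h_c^{\pin}(\gb)}{\gb^2}=m^{\pin}\big(\zeta(\gb^{-2})\big)+o(1),\\
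\frac{\zeta(\gl^{-2})\Ui+\ccop}2-o(1)\le\frac{h_c^{\cop}(\gl)}\gl\le m^{\cop}\big(\zeta(\gl^{-2})\big)+o(1).
\end{gather*}
\end{theorem}

The copolymer bounds match when $\Ui\le2\ccop$, in particular for uncorrelated charges. They also match when $\zeta(t)\to0$. We do not determine the copolymer asymptotics when \eqref{tail} fails and the first term of $m^{\cop}$ dominates.

The dependence on the scale is real. Put $L_j=2^{j^3}$ and $K(dL_j+1)=j^{-2}4^{-j}/L_j$ for $j\ge1$, $1\le d\le2^j$, with the remaining mass at $1$. The mean is finite. For $s<1/2$ we have $W_{L_j}(s)\ge2^j(j^{-2}4^{-j})^s\to\infty$. For $t_j=2^{j+1}L_j$ and $s\in(0,1]$ we have $W_{t_j}(s)\le\sum_{i>j}2^i(t_j/L_i)^s\to0$. Hence, for IID standard Gaussian charges,
\[
\liminf_{\gl\downarrow0}\frac{h_c^{\cop}(\gl)}\gl=\frac12,\qquad\limsup_{\gl\downarrow0}\frac{h_c^{\cop}(\gl)}\gl=\frac34 .
\]

\subsection{Outline of the proofs}
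The general scheme is that of \cite{BCPSZ,BP}. Localization comes from rare stretches \cite{BG,GT}. Delocalization comes from fractional moments, a change of measure and coarse-graining \cite{DGLT,To}. The difference is that we never decouple functions of $\go$. We tilt the disorder along a whole coarse-grained trajectory at once. The first two moments of the remaining factor then involve only $\Phi$, and are controlled by a concentration inequality for the renewal.

Section \ref{s2} states this moment estimate. In Section \ref{s3} its second moment part replaces the smoothing inequality and the Gaussian interpolation of \cite{BP}. Section \ref{s4} proves the estimate and deduces the upper bounds. Section \ref{s5} treats general $K$. There the polymer cannot afford jumps of arbitrary length, and has to look for good stretches among the places it can reach cheaply. The appendices contain two convergence lemmas and the proofs of Propositions \ref{ex} and \ref{cex}.

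\section{A common framework}\label{s2}

Let $\gs=\Delta$ for the copolymer and $\gs=\delta$ for pinning, and consider
\[
Z_N=\bE\Big[\exp\Big(\sum_{n=1}^N(\gb\go_n-c\gb^2)\gs_n\Big)\delta_N\Big].
\]
Let $\cq(\gb)$ and $\ca(\gb)$ be the suprema of the values of $c$ for which the quenched and annealed free energies are positive. Then $h_c^{\pin}(\gb)=-\gb^2\cq(\gb)$. After changing $\go$ to $-\go$, which preserves our assumptions, $h_c^{\cop}(\gl)=2\gl\cq(2\gl)$. The same relations hold for the annealed curves. Put
\[
(p,v)=\Big(\frac12,\frac{\ccop}4\Big)\ \ \text{(copolymer)},\qquad
(p,v)=\Big(\frac1\mu,\frac{\cpin}\mu-\frac{\Ui}{\mu^2}\Big)\ \ \text{(pinning)},
\]
and $c_1(s)=\frac12(v/p+sp\Ui)$. Let $c^*(s)=\max\{c_1(s),s\Ui/2\}$ for the copolymer and $c^*=c_1$ for pinning. Theorem \ref{th1} says that $\cq(\gb)\to c^*(\frac1{1+\ga})$ and $\ca(\gb)\to c^*(1)$.

Assumptions \ref{h1} and \ref{h2} are in force in Sections \ref{s2}--\ref{s5}, except in Lemma \ref{rare}. The next two lemmas are proved in Appendix \ref{appA}.

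\begin{lemma}\label{bridge}
Under $\bP_n=\bP(\,\cdot\,|\,n\in\tau)$ let $x=(\gs-p)\ind_{(0,n]}$, and let $x'$ be an independent copy. As $n\to\infty$ we have $\|\bE_nx\|_1/n\to0$ and, in probability,
\[
\Sigma(x)/n\to0,\qquad Q(x)/n\to v,\qquad Q(x+x')/n\to2v .
\]
\end{lemma}

\begin{lemma}\label{zeta}
As $t\to\infty$, $\limsup\zeta(t)\le1/2$, and $\zeta(t')-\zeta(t)\to0$ if $\log(t'/t)$ stays bounded. Under \eqref{tail}, $\zeta(t)\to1/(1+\ga)$. Along a sequence on which $\zeta(t)\to z$, the following hold.
\begin{itemize}
\item[(i)] If $s>z$, then $W_t(s)\to0$.
\item[(ii)] If $0<s<z$, there are integers $M=M(t)\to\infty$ such that, for large $t$, at least $M$ indices $d$ satisfy $w_t(d)\ge M^{-1/s}$.
\end{itemize}
\end{lemma}

Let $L=\lfloor\gb^{-2}\rfloor$ and $N\in L\N$. Cut $(0,N]$ into blocks of length $L$. A block is \emph{visited} if it meets $\tau$. A \emph{gap} is a maximal run of unvisited blocks. The sequence $\gs$ is constant on each gap, and equals $0$ there in the pinning model.

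The \emph{profile} $y$ of a trajectory with $N\in\tau$ is the sequence equal to $p$ on visited blocks, to $\gs$ on gaps, and to $0$ outside $(0,N]$. Let $E_y$ be the event that $N\in\tau$ and the profile is $y$. Let $V$ be the union of the visited blocks and $S\supset V$ the support of $y$. With $x=(\gs-p)\ind_V$,
\begin{equation}\label{dec}
Z_N=\sum_ye^{\gb\langle y,\go\rangle-c\gb^2\Sigma(y)}\,Y_y,\qquad
Y_y=\bE\big[e^{\gb\langle x,\go\rangle-c\gb^2\Sigma(x)};E_y\big].
\end{equation}

From now on $o(\cdot)$ refers to $\gb\downarrow0$ and is uniform in $N$ and $y$. For every $\eta>0$ there is $C$ such that $|f(\theta)-\Ui|^2\le\eta+C|1-e^{i\theta}|^2$. Also $\sum_n(y_{n+1}-y_n)^2\le2|S|/L$. By Plancherel's identity, $\|\Upsilon y-\Ui y\|_2^2=o(|S|)$. Assumption \ref{h2} and the Cauchy--Schwarz inequality then give, uniformly in $X\in[-2,2]^V$ and in bounded $r$,
\begin{equation}\label{star}
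\Phi\big(\gb(X+ry)\big)=\gb^2\Big(\tfrac12Q(X)+rp\Ui\Sigma(X)+\tfrac12r^2\Ui\|y\|_2^2+o(|S|)\Big).
\end{equation}

Given $s\in(0,1]$, let $\tilde\bbP_y$ have density $e^{s\gb\langle y,\go\rangle-\Phi(s\gb y)}$ with respect to $\bbP$. For $j\in\{1,2\}$ independent trajectories, let $X$ be the sum of their vectors $x$. By \eqref{star},
\begin{equation}\label{rep}
\tilde\bbE_y[Y_y^j]=e^{o(\gb^2|S|)}\,\bE^{\otimes j}\big[e^{\gb^2H(X)};E_y^j\big],
\end{equation}
where $H(X)=\frac12Q(X)+b\Sigma(X)$ and $b=sp\Ui-c$. Our main estimate, proved in Section \ref{s4}, is the following.

\begin{lemma}\label{key}
Fix $s\in(0,1]$, $c\in\R$ and $\gep>0$. There is $A<\infty$ such that for small $\gb$, all $N\in L\N$, all profiles $y$ and $j\in\{1,2\}$,
\[
\tilde\bbE_y[Y_y^j]\le2\exp\Big(\gb^2\big(\tfrac12jv|V|+\gep|S|\big)\Big)\prod_{\rm gaps}\big(A\,\bar w(g)\big)^j .
\]
Here $g$ is the number of blocks in the gap and $\bar w(g)=w_L(g)+w_L(g+1)$.
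\end{lemma}

\section{On the critical curves: lower bound}\label{s3}

\subsection{Rare-stretch strategy}
This version of the argument of \cite{BG,GT} needs only stationarity and an exponential moment.

\begin{lemma}\label{rare}
Suppose that $\bbE e^{t_1|\go_0|}\le e$ for some $t_1>0$, and that $K(n)\ge n^{-1/s}$ for large $n$. Suppose that $\bbP(\log Z_N\ge\Gamma_0N)\ge e^{-I_0N}$ for infinitely many $N$. If $\Gamma_0>(1/s+\gb/t_1)I_0$, then $\tf>0$. For the copolymer, $\Gamma_0>I_0/s$ suffices.
\end{lemma}

\begin{proof}
Take such an $N$, large, and let $q=\bbP(\log Z_N\ge\Gamma_0N)$. For $1\le i\le m$, call $((2i-1)N,2iN]$ good if its partition function is at least $e^{\Gamma_0N}$. The expected number of good intervals is $mq$.

In $Z_{(2m+1)N}$, keep the trajectories that cover each component of the complement of the good intervals by one excursion with label $0$. Such an excursion has length $n\ge N$. If it ends at the site $l$, its weight is at least $\frac12n^{-1/s}e^{-\gb|\go_l|-|c|\gb^2}$. The exponential factor is absent for the copolymer.

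We have $\log n\le\log(N/q)+qn/N$, and the lengths add up to at most $(2m+1)N$. By Jensen's inequality, $\bbE[\,|\go_l|\mid B]\le t_1^{-1}\log(e/q)$ for any event $B$ of probability $q$. Therefore
\[
\frac{2N}q\,\tf=\lim_{m\to\infty}\frac{\bbE\log Z_{(2m+1)N}}{mq}\ge\Gamma_0N-\frac1s\log\frac Nq-\frac\gb{t_1}\log\frac1q-C,
\]
with $C$ independent of $N$. This is positive when $N$ is large.
\end{proof}

\subsection{The probability of a good stretch}

\begin{lemma}\label{good}
Fix $s\in(0,1]$, $c\in\R$, $\eta\in(0,1)$, and put
\[
\Gamma=sp^2\Ui+v/2-cp,\qquad I=s^2p^2\Ui/2 .
\]
There is $T\in\N$ such that for small $\gb$ and all $N\in TL\N$, with $k=\gb^2N$,
\[
\bbP\big(\log Z_N\ge(\Gamma-\eta)k\big)\ge e^{-(I+\eta)k}.
\]
For the copolymer under \eqref{tail}, this also holds with $(p,v)$ replaced by $(1,0)$, provided $N$ is large enough depending on $\gb$.
\end{lemma}

\begin{proof}
We prove the bound with $3\eta$ instead of $\eta$. Take the profile $y=p\ind_{(0,N]}$, drop it from the notation, and put $\Omega_N=\sum_{n=1}^N\go_n$. Let $r=\eta/(1+\Ui)$ and $\gep=r\eta/12$.

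\smallskip\noindent{\bf (1)} Let $\mathcal A_1=\{|\gb\Omega_N-sp\Ui k|\le\eta k\}$. By \eqref{star},
\[
\log\tilde\bbE\big[e^{\pm r(\gb\Omega_N-sp\Ui k)}\big]=\big(r^2\Ui/2+o(1)\big)k .
\]
Since $r\Ui\le\eta$, Markov's inequality gives $\tilde\bbP(\mathcal A_1^c)\le2e^{-4\gep k}$ for small $\gb$.

\smallskip\noindent{\bf (2)} Let $E'\subset E_y$ be the event that $\tau$ contains all multiples of $TL$ up to $N$ and has no excursion longer than $L$ in $(0,N]$. As $TL\,\bP(\tau_1>L)\to0$, we have $\bP(E')\ge(2\mu)^{-N/(TL)}$ for small $\gb$.

Given $E'$, the successive pieces of length $TL$ are independent, and their law is at total variation distance $o(1)$ from $\bP_{TL}$. By Lemma \ref{bridge}, $\bE[\Sigma(x)|E']=o(N)$. Centering $x$ can only decrease the mean of $Q(x)$, and it removes the cross terms between pieces. So the same lemma gives $\bE[Q(x)|E']\ge(v-o(1))N$. If $T$ is large, Jensen's inequality in \eqref{rep} yields
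\[
\tilde\bbE Y\ge e^{(v/2-\gep)k}.
\]

\smallskip\noindent{\bf (3)} Lemma \ref{key} gives $\tilde\bbE Y^2\le2e^{(v+\gep)k}$. By the Paley--Zygmund inequality, the event $\mathcal A_2=\{Y\ge\frac12e^{(v/2-\gep)k}\}$ has $\tilde\bbP(\mathcal A_2)\ge\frac18e^{-3\gep k}$. As $k\ge T/2$, we get $\tilde\bbP(\mathcal A_1\cap\mathcal A_2)\ge e^{-\eta k}$ for large $T$. On this intersection, \eqref{dec} and \eqref{star} give
\[
\log Z_N\ge p\gb\Omega_N-cpk+\log Y\ge(\Gamma-3\eta)k,\qquad \frac{d\bbP}{d\tilde\bbP}\ge e^{-(I+2\eta)k}.
\]
This proves the first claim. For the second, use $Z_N\ge\frac12K(N)e^{\gb\Omega_N-ck}$ and step (1) with $1$ in place of $p$.
\end{proof}

\subsection{Application: lower bounds in Theorem \ref{th1}}
The condition $c<c^*(s)$ means that $\Gamma>I/s$ for one of the pairs $(p,v)$ allowed in Lemma \ref{good}. If $s<1/(1+\ga)$, Lemma \ref{rare} then applies with $\Gamma_0=\gb^2(\Gamma-\eta)$ and $I_0=\gb^2(I+\eta)$, for small $\eta$ and $\gb$. Hence $\liminf\cq(\gb)\ge c^*(\frac1{1+\ga})$. For $s=1$ we get $\bbE Z_N\ge e^{(\Gamma-I-2\eta)k}$, so $\liminf\ca(\gb)\ge c^*(1)$. \qed

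\section{On the critical curves: upper bound}\label{s4}

\subsection{The coarse-graining procedure: proof of Lemma \ref{key}}
We choose a small $\eta\in(0,1)$, then large integers $R$ and $\ell$, in this order. None of them depends on $\gb$. We work on the event $E_y$.

\medskip
{\bf STEP 1: Cutting the trajectory into short bridges.}
Divide each block into \emph{cells} with lengths in $[\ell,2\ell]$. If a cell meets $\tau$, with first and last renewal points $l\le l'$, call $(l,l']$ a \emph{bridge}. Let $\cG$ be generated by all these points and by the values of $\gs$ outside the bridges. Then $E_y\in\cG$. Given $\cG$, the restrictions of $\gs$ to the bridges are independent, with laws $\bP_{l'-l}$.

Write $x=\bar x+\xi$ with $\bar x=\bE[x|\cG]$. Let $U$ be the number of sites of $V$ outside the bridges. By Lemma \ref{bridge}, a bridge of length $n$ contributes at most $(v+\eta/2)n+C_\eta$ to $\bE[Q(\xi)|\cG]$ and at most $\eta^2n/2+C_\eta$ to $\|\bar x\|_1$. There are at most $|V|/\ell$ bridges. So, for large $\ell$,
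\begin{equation}\label{st1}
\bE[Q(\xi)|\cG]\le(v+\eta)|V|,\qquad\|\bar x\|_1\le\eta^2|V|+U .
\end{equation}

\medskip
{\bf STEP 2: Integrating over the bridges.}
Do this for each of the $j$ trajectories. Keep the notation $\cG$ for the joint $\gs$-field, and write $X=\bar X+\Xi$ accordingly. Put
\[
\Theta=\Big(\sqrt{Q(\Xi)}-\sqrt{\bE[Q(\Xi)|\cG]}\Big)_++\frac{|\Sigma(\Xi)|}{\sqrt{|V|}} .
\]

We use a standard consequence of Talagrand's convex distance inequality \cite[Theorem 4.1.1]{Ta}. Take independent random vectors, each supported in a set of Euclidean diameter at most $D$. A convex $1$-Lipschitz function of these vectors deviates from its median by more than $t$ with probability at most $4e^{-t^2/(4D^2)}$.

Here $\sqrt{Q(\Xi)}$ is a convex and $(2\bar f)^{1/2}$-Lipschitz function of the bridges, and $D=\sqrt{2\ell}$. Hoeffding's inequality handles the second term of $\Theta$. Thus $\bP(\Theta>t\,|\,\cG)\le Ce^{-t^2/C}$, where $C$ depends only on $\bar f$ and $\ell$. In particular $C$ does not depend on $|V|$.

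The triangle inequality for $\sqrt Q$ gives
\[
Q(X)\le(1+\eta)\bE[Q(\Xi)|\cG]+\frac4\eta\big(Q(\bar X)+\Theta^2\big).
\]
Moreover $Q(\bar X)\le2\bar f\|\bar X\|_1$ and $|\Sigma(X)|\le\|\bar X\|_1+\eta|V|+\Theta^2/\eta$. Put $A_0=4\bar f/\eta+|b|$, and note that $A_0\eta^2=O(\eta)$. By \eqref{st1}, for $\eta$ small enough,
\[
H(X)\le\big(\tfrac12jv+\gep\big)|V|+A_0\sum_{i=1}^jU^{(i)}+\frac{2+|b|}\eta\,\Theta^2 .
\]
For small $\gb$, the conditional mean of $\exp(\gb^2(2+|b|)\Theta^2/\eta)$ is at most $2$. Hence
\begin{equation}\label{st2}
\bE^{\otimes j}\big[e^{\gb^2H(X)};E_y^j\big]\le2e^{\gb^2(jv/2+\gep)|V|}\,\bE\big[e^{\gb^2A_0U};E_y\big]^j .
\end{equation}

\medskip
{\bf STEP 3: The sites outside the bridges.}
Write $\mu_R=\bE[\tau_1;\tau_1>R]$. Choose $R$ with $A_0\mu_R<\gep\mu$, and require $\ell\ge A_0R/\gep$. Each site counted by $U$ lies in an excursion that ends at the first renewal point of some cell of $V$. There are at most $|V|/\ell$ such excursions. Summing over all excursions $J\subset(0,N]$, and using $\sum_J|J\cap V|=|V|$, we obtain
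\[
A_0U\le2\gep|V|+\sum_J|J\cap V|\big(A_0\ind_{\{|J|>R\}}-\gep\big).
\]

An excursion that crosses no gap lies in $V$ and has length $n\le2L$. It therefore receives the weight $\tilde K(n)=K(n)e^{\gb^2n(A_0\ind_{\{n>R\}}-\gep)}$. By dominated convergence,
\[
\sum_{n\le2L}\tilde K(n)\le1+\gb^2\big(A_0\mu_R-\gep\mu+o(1)\big)\le1 .
\]
So the total weight of the sequences of such excursions that join two given points is at most $1$.

An excursion that crosses a gap of $g$ blocks has $|J\cap V|\le2L$. Its length lies in $(gL,(g+2)L)$, and each length has at most $L$ possible positions. The sum over its two endpoints thus gives at most $e^{2A_0}\bar w(g)$. Consequently
\[
\bE\big[e^{\gb^2A_0U};E_y\big]\le e^{2\gep\gb^2|V|}\prod_{\rm gaps}e^{2A_0}\bar w(g).
\]
With \eqref{rep} and \eqref{st2}, this proves Lemma \ref{key} with $6\gep$ in place of $\gep$. \qed

\subsection{Fractional moments and conclusion}\label{s42}
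Let $K$ be any aperiodic law with finite mean, and let $\gb\downarrow0$ along a sequence on which $\zeta(L)\to z$. Fix $s\in(z,1]$ and $c>c^*(s)$. By \eqref{dec}, subadditivity of $t\mapsto t^s$ and Jensen's inequality under $\tilde\bbP_y$,
\[
\bbE[Z_N^s]\le\sum_ye^{\Phi(s\gb y)-sc\gb^2\Sigma(y)}\big(\tilde\bbE_yY_y\big)^s .
\]
By \eqref{star} and Lemma \ref{key}, the term of index $y$ is at most
\begin{equation}\label{term}
2\exp\Big\{\gb^2\Big(sp\big(c_1(s)-c\big)|V|+s\big(\tfrac12s\Ui-c\big)|S\setminus V|+2\gep|S|\Big)\Big\}\prod_{\rm gaps}\big(A\bar w(g)\big)^s .
\end{equation}
Recall that $S=V$ for pinning. For small $\gep$, the exponential is at most $e^{-\kappa|V|/L}$, with $\kappa>0$ independent of $\gb$.

Each visited block is preceded either by no gap, or by a gap of $g\ge1$ blocks with one of at most two labels. Since $W_L(s)\to0$ by Lemma \ref{zeta}, for small $\gb$ we get
\begin{equation}\label{fin}
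\sup_{N\in L\N}\bbE[Z_N^s]\le2\sum_{n\ge1}\Big(e^{-\kappa}\big(1+4A^sW_L(s)\big)\Big)^n<\infty .
\end{equation}
Jensen's inequality gives $\tf\le0$. We have proved that
\begin{equation}\label{ub}
\cq(\gb)\le c^*(\zeta(L))+o(1).
\end{equation}

For the annealed curve take $s=1$. It remains to treat $N\notin L\N$. Pick $N'\in L\N$ with $L\le N'-N\le2L$, and put $a=\gs\ind_{(0,N]}$, $a'=\gs\ind_{(0,N']}$. We have $\sqrt{Q(a)}\le\sqrt{Q(a')}+(2\bar fL)^{1/2}$. Applying Assumption \ref{h2} on the supports of $a$ and $a'$, we get $\Phi(\gb a)\le\Phi(\gb a')+\gep\gb^2\Sigma(a)+C_\gep$ for small $\gb$. Hence $u(N'-N)\bbE Z_N$ at parameter $c+\gep$ is at most a constant times $\bbE Z_{N'}$ at parameter $c$. So $\limsup\ca(\gb)\le c^*(1)$, and Theorem \ref{th1} is proved. \qed

\subsection{Proof of Proposition \ref{exact}}
Take $s=1/(1+\ga)\le1/2$ and $c=s\Ui/2$, so that $c>c_1(s)$. Now $\Phi=Q/2$ and $\bar f=\Ui$. Hence $\Phi(s\gb y)\le\frac12s^2\gb^2\Ui\|y\|_2^2$. Also
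\[
|\langle x,\Upsilon y-\Ui y\rangle|\le|V|\sum_n\rho_n\min\{|n|/L,1\}=o(|V|).
\]
So the error terms in \eqref{rep}, Lemma \ref{key} and \eqref{term} involve $|V|$ instead of $|S|$, and the coefficient of $|S\setminus V|$ in \eqref{term} vanishes. By regular variation, $W_L(s)\le CL^{2s-1}\sum_{n>L}K(n)^s\to0$. Thus \eqref{fin} holds, and $\cq(\gb)\le s\Ui/2$ for small $\gb$.

The reverse inequality is the Monthus bound \cite{BG,BP}. It also follows from Lemma \ref{rare} with $s'<s$, using $Z_N\ge\frac12K(N)e^{\gb\Omega_N-c\gb^2N}$ and $\bbP(\Omega_N\ge s'\gb\Ui N)=e^{-s'^2\gb^2\Ui N/2+o(N)}$ as $N\to\infty$. \qed

\section{Adaptation to general renewal processes}\label{s5}

By \eqref{ub} and Lemma \ref{zeta}, Theorem \ref{th2} reduces to
\begin{equation}\label{lb}
\cq(\gb)\ge c_1(\zeta(L))-o(1).
\end{equation}
We may work along a sequence on which $\zeta(L)\to z$.

\subsection{The case $z=0$}
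Fix $T\in\N$, and put $n=TL$ and $Y=\bE_n[e^{\gb\langle x,\go\rangle-c\gb^2\Sigma(x)}]$, with $x$ as in Lemma \ref{bridge}. Then $Z_n=u(n)e^{p\gb\Omega_n-cp\gb^2n}\,Y$.

Assumption \ref{h2}, Lemma \ref{bridge} and bounded convergence give $\bbE Y\to e^{vT/2}$ and $\bbE Y^2\to e^{vT}$. So $\log Y\to vT/2$ in probability. By Jensen's inequality, $\log Y\ge\gb\langle\bE_nx,\go\rangle-|c|T$, and the right side is bounded in $L^2$. Therefore
\[
\liminf_{\gb\downarrow0}\bbE\log Z_n\ge-\log\mu+T(v/2-cp).
\]
If $c<c_1(0)$, this is positive for large $T$. This proves \eqref{lb} when $z=0$.

\subsection{A search strategy for class (a)}
Let $0<s<z$ and $c<c_1(s)$, so that $\Gamma>I/s$ in Lemma \ref{good}. Fix $\eta$ small and $\vartheta$ large with
\begin{equation}\label{margin}
\frac{\Gamma-\eta}{I+2\eta}>\frac1s+\frac1\vartheta .
\end{equation}

\medskip
{\bf STEP 1: Targets.}
Take $M\to\infty$ from Lemma \ref{zeta}(ii). Let $N$ be the largest multiple of $TL$ with $k=\gb^2N\le\log M/(I+2\eta)$. Keeping one residue class modulo $N/L+1$, we find a set $D$ of indices with mutual distances greater than $N/L$, such that
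\[
\frac M{N/L+1}\le|D|\le M,\qquad w_L(d)\ge M^{-1/s}\quad(d\in D).
\]
The \emph{targets} seen from a site $t$ are the intervals $t+(d+4)L+(0,N]$, $d\in D$. A target is good if its partition function is at least $e^{(\Gamma-\eta)k}$. By Lemma \ref{good} this has probability $q\ge M^{-(I+\eta)/(I+2\eta)}$. Hence $q|D|\to\infty$.

Let $\mathcal N$ count the good targets. Distinct targets are at distance at least $L$. Conditioning on the position of the $i$-th good one gives
\[
\bbP(\mathcal N\ge i+1)\le\bbP(\mathcal N\ge i)\big(\bbP(\mathcal N\ge1)+\phi(L)\big).
\]
Since $\bbE\mathcal N=q|D|$, summing over $i$ shows that $\bbP(\mathcal N=0)\le\phi(L)+1/(q|D|)=o(1)$.

\medskip
{\bf STEP 2: The cost of reaching a target.}
Consider the event that $(d+4)L\in\tau$ and that some excursion with label $0$ starts in $(L,2L]$ and has length in $(dL,(d+1)L]$. That excursion is unique, and $u(n)\ge1/(2\mu)$ for $n\ge L$. So the event has probability at least $w_L(d)/(8\mu^2)$. Let $a$ be the conditional mean of $\gs\ind_{(0,(d+4)L]}$ on this event. It takes values in $[0,1]$ and is supported on at most $5L$ sites. By Jensen's inequality,
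\[
\log Z_{(d+4)L}\ge-s^{-1}\log M-C+\gb\langle a,\go\rangle .
\]
Likewise $\log Z_N\ge-C-|c|k+\gb\langle a',\go\rangle$ for a deterministic $a'\in[0,1]^{(0,N]}$. The constants $C$ do not depend on $\gb$.

\medskip
{\bf STEP 3: Iteration.}
Start from $t_0=0$. From $t_i$, go to the leftmost good target. If there is none, go to the rightmost target and record a \emph{failure}. Let $t_{i+1}$ be the right endpoint of the chosen target. The event $\{t_i=t\}$ depends only on $(\go_n)_{n\le t}$. By Step 1 and $\phi$-mixing, the number $F_r$ of failures in $r$ moves satisfies $\bbE F_r\le o(1)\,r$, uniformly in $r$. Step 2 gives
\[
\log Z_{t_r}\ge r\big((\Gamma-\eta)k-s^{-1}\log M-C\big)-CkF_r+\gb\langle a^\pi,\go\rangle .
\]
Here $\pi$ is the list of choices and failures. It determines $a^\pi\in[0,1]^{S^\pi}$, where $|S^\pi|\le5Lr+NF_r$.

There are at most $(2M)^r$ lists. For each fixed list, Assumption \ref{h2} gives, for small $\gb$,
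\[
\bbE\exp\big(-\vartheta\gb\langle a^\pi,\go\rangle-(\bar f+1)\vartheta^2\gb^2|S^\pi|\big)\le1 .
\]
Sum over the lists and apply Jensen's inequality. For the random list we obtain
\[
\bbE\big[\gb\langle a^\pi,\go\rangle\big]\ge-\vartheta^{-1}r\log(2M)-(\bar f+1)\vartheta\,(5r+k\,\bbE F_r).
\]
Since $k\sim\log M/(I+2\eta)\to\infty$, \eqref{margin} shows that $\bbE\log Z_{t_r}\ge r$ for all $r$, once $\gb$ is small.

Fix such a $\gb$. Then $t_r/r$ is bounded by a deterministic constant. If $\tf\le0$, Kingman's theorem and the boundedness of $\go$ would give $\frac1m\bbE\max_{n\le m}(\log Z_{nL})_+\to0$ as $m\to\infty$. This is a contradiction. So $\tf>0$, and \eqref{lb} holds in class (a).

\subsection{Classes (b) and (c)}
For a centered stationary sequence $\chi$, put
\[
[\chi]^2=\limsup_{t\downarrow0}\ \sup_{S}\ \sup_{a\in[-1,1]^S}\frac2{t^2|S|}\log\bbE e^{t\langle a,\chi\rangle},
\]
where $S$ ranges over finite nonempty sets. By H\"older's inequality, $[\,\cdot\,]$ is a seminorm. The next lemma is proved in Appendix \ref{appB}.

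\begin{lemma}\label{approx}
Let $\go$ be in class {\rm(b)} or {\rm(c)}, and let $\gep>0$. There is $\go'$ in class {\rm(a)}, jointly stationary with $\go$, such that $[\go-\go']\le\gep$. Its spectral density satisfies $\|\sqrt f-\sqrt{f'}\|_\infty\le2\gep$.
\end{lemma}

Take $\gep\in(0,1)$ and $c>\cq(\gb)$, and put $\gb'=(1-\gep)\gb$. The field $\gb'\go'_n-((1-\gep)c+\gep)\gb^2$ is the convex combination, with weights $1-\gep$ and $\gep$, of the fields
\[
\gb\go_n-c\gb^2\qquad\text{and}\qquad\gep^{-1}\gb'(\go'_n-\go_n)-\gb^2 .
\]
The first has free energy at most $0$. So does the second for small $\gb$, because its annealed partition function is at most $1$ by the definition of $[\,\cdot\,]$. The free energy is convex in the field, so
\[
(1-\gep)^2\cq'(\gb')\le(1-\gep)\cq(\gb)+\gep ,
\]
where $\cq'$ refers to $\go'$. The constants $v$ and $\Ui$ are continuous in $f$ for the uniform norm. Apply \eqref{lb} to $\go'$, use Lemma \ref{zeta}, and let $\gep\downarrow0$. This gives \eqref{lb} for $\go$ and proves Theorem \ref{th2}. \qed

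\appendix
\section{Convergence results}\label{appA}

\begin{proof}[Proof of Lemma \ref{bridge}]
The mean $\bE_n\gs_i$ equals $1/2$ for the copolymer and $u(i)u(n-i)/u(n)$ for pinning. This gives the first claim.

The law $\bP_n$ is that of the stationary renewal conditioned on $\{0,n\in\tau\}$, an event whose probability tends to $\mu^{-2}$. So it suffices to prove the other claims under the stationary law. There $\gs$ is ergodic with mean $p$, whence $\Sigma(x)/n\to0$. It has the spectral density
\[
\gamma=\frac1{4\mu}\bE\Big|\sum_{n=1}^{\tau_1}e^{in\theta}\Big|^2\quad\text{(copolymer)},\qquad
\gamma=\frac1\mu\,\frac{1-|\hat K|^2}{|1-\hat K|^2}\quad\text{(pinning)}.
\]
Indeed, in the first case the covariances are $\bE(\tau_1-|n|)_+/(4\mu)$. In the second, the mean of $\gs_0\gs_n$ is $u(|n|)/\mu$. The Abel sums of the corresponding Fourier series converge to $\gamma$ locally uniformly off $0$, and the atom at $0$ has mass $\lim u(n)/\mu=p^2$. In both cases $v=\int f\gamma$. For summable $\rho$, this also gives $\cpin=\sum_n\rho_nu(|n|)$.

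Suppose first that $f$ is a trigonometric polynomial. Then $Q(x)/n\to v$ by the ergodic theorem. Also $\frac1n\sum_ix_ix'_{i+l}\to0$ in $L^2$ for each $l$, because the covariances of $\gs$ tend to $0$. Hence $Q(x+x')/n\to2v$.

In general, $Q(x)=\int f|\hat x|^2$. The mean of $|\hat x|^2/n$ is a Fej\'er mean of $\gamma$, and converges to $\gamma$ in $L^1$. Replacing $f$ by a trigonometric polynomial $f'$ thus changes $Q(x)/n$ and $Q(x+x')/n$ by at most $2\int|f-f'|\gamma+o(1)$ in mean. The Fej\'er means of $f$ converge boundedly almost everywhere, so this can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{zeta}]
We have $\sum_dd\,w_t(d)\le\mu_t=\bE[\tau_1;\tau_1>t]\to0$. For $s\in(\frac12,1)$, H\"older's inequality gives $W_t(s)\le\mu_t^s(\sum_dd^{-s/(1-s)})^{1-s}\to0$. So $\limsup\zeta(t)\le1/2$.

If $z<s'<s$, then eventually $W_t(s)\le\mu_t^{s-s'}W_t(s')\le\mu_t^{s-s'}$. This is (i).

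For (ii), sort the weights as $w_{(1)}\ge w_{(2)}\ge\cdots$ and take $s'\in(s,z)$. If $w_{(i)}<i^{-1/s}$ for all $i$, then $W_t(s')\le\sum_i\min\{\mu_t,i^{-1/s}\}^{s'}$. This bound tends to $0$, whereas $W_t(s')>1$ for large $t$. So $w_{(M)}\ge M^{-1/s}$ for some $M$, and necessarily $M\ge\mu_t^{-s}$.

Let $t'/t\in[1/r,r]$ with $r\in\N$. Each interval $(dt,(d+1)t]$, $d\ge0$, meets at most $r+1$ of the corresponding intervals for $t'$, and conversely. For $s\le1$ this gives
\[
W_{t'}(s)\le(r+1)\big(rW_t(s)+\mu_{t'}^s\big).
\]
By (i) and symmetry, $\zeta(t')-\zeta(t)\to0$.

Under \eqref{tail}, $W_t(s)=\infty$ for $s<1/(1+\ga)$. This settles the case $\ga=1$. If $1<\ga'<\ga$, then $w_t(d)\le Ct^{1-\ga'}d^{-1-\ga'}$, so $W_t(s)\to0$ for $s>1/(1+\ga')$.
\end{proof}

\section{Examples: proofs of Proposition \ref{ex} and Lemma \ref{approx}}\label{appB}

\noindent{\bf Class (a).} We begin with a classical maximal inequality. Let $|\go_0|\le B$ and fix $n_0$ with $\phi(n_0)\le1/8$. Given $a\in[-1,1]^S$, let $R_i$ be the partial sums of $\langle a,\go\rangle$, taken from left to right. Put $\Lambda=Bn_0+(8\bar f|S|)^{1/2}$.

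Discard $n_0$ terms and use Chebyshev's inequality. Given the past at step $i$, this shows that $|R_{|S|}-R_i|>\Lambda$ has probability at most $1/4$. By Ottaviani's stopping argument, $\max_{l\ge i}|R_l-R_i|>2\Lambda$ then has conditional probability at most $1/3$. Iterating,
\begin{equation}\label{exptail}
\bbP\big(|\langle a,\go\rangle|>r(2\Lambda+B)\bigm|\go_n,\ n<\min S\big)\le3^{-r}\quad(r\in\N),
\end{equation}
where $2\Lambda+B\le C\sqrt{|S|}$.

Fix a small $\eta>0$. Split $S$ into consecutive groups $S_1,\dots,S_m$ of $\lfloor\eta^2/t^2\rfloor$ sites, the last possibly smaller. For small $t$ we have $m-1\le2t^2|S|/\eta^2$. Let $X_i=t\langle a\ind_{S_i},\go\rangle$. Given the past of $S_i$, \eqref{exptail} bounds the mean of $|e^{X_i}-1-X_i-X_i^2/2|$ by $C\eta t^2|S_i|$.

The first two conditional moments of $X_i$ differ from the unconditional ones by a uniform $o(1)$ as $t\downarrow0$. Indeed, the first $\lceil t^{-1/2}\rceil$ terms of $X_i$ contribute $O(\sqrt t)$. Conditioning changes the law of the remaining terms by at most $\phi(\lceil t^{-1/2}\rceil)$ in total variation, and \eqref{exptail} gives uniform integrability. No conditioning is needed for $i=1$. Hence
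\[
\Phi(ta)=\tfrac12\sum_i\bbE X_i^2+O(\eta t^2|S|)+(m-1)\,o(1).
\]
Approximating $f$ within $\eta$ by a trigonometric polynomial gives
\[
\Big|t^2Q(a)-\sum_i\bbE X_i^2\Big|\le2\eta t^2|S|+C_\eta t^2(m-1).
\]
Assumption \ref{h2} follows.

\medskip\noindent{\bf Approximation in class (b).} Let $f_X$ be the spectral density of $X$, and $r=\|f_X\|_\infty$. The covariance of $X$ is at most $r$ times the identity. By \cite[Theorem 1]{CDP}, this implies $\bbE\prod_ih_i(X_i)\le\prod_i\bbE[h_i(X_i)^r]^{1/r}$ for non-negative $h_i$. Hence $[h(X)]^2\le r\,\bbE h(X_0)^2$ whenever $h(X_0)$ is centered and has an exponential moment. We may therefore assume that $g$ is bounded, with two bounded derivatives.

Write $X=\Psi\xi$, where $\xi$ is a Gaussian white noise and $\Psi$ is the convolution with multiplier $\sqrt{f_X}$. Let $X'=\Psi'\xi$, where the multiplier of $\Psi'$ is a real even trigonometric polynomial within $\gep$ of $\sqrt{f_X}$. Then $\go'_n=g(X_n')-\bbE g(X'_0)$ is bounded and finitely dependent, so it is in class (a). As a function of $\xi$, the variable $G=\langle a,\go-\go'\rangle$ has gradient
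\[
\nabla G=(\Psi-\Psi')\big(a\,g'(X)\big)+\Psi'\big(a\,(g'(X)-g'(X'))\big).
\]
Thus $\|\nabla G\|_2^2\le C\gep^2|S|+C\sum_{n\in S}(X_n-X_n')^2$. The Maurey--Pisier inequality \cite{Pi} states that $\bbE e^{tG}\le\bbE e^{\pi^2t^2\|\nabla G\|_2^2/8}$ for centered $G$. The Gaussian sequence $X-X'$ has covariance at most $\gep^2$ times the identity. So the right side is at most $e^{C\gep^2t^2|S|}$ for small $t$, and $[\go-\go']\le C\gep$.

\medskip\noindent{\bf Approximation in class (c).} Independence and Young's inequality give $[\psi*\xi]\le\|\psi\|_1\|\xi_0\|_2$. It suffices to truncate $\psi$, and to truncate and recenter $\xi$.

\medskip\noindent{\bf The assumptions in classes (b) and (c).} Let $[\go-\go']\le\gep$, and use primes for the quantities attached to $\go'$. Letting $t\downarrow0$ gives $|\sqrt{Q(a)}-\sqrt{Q'(a)}|\le\gep\sqrt{|S|}$. Take $a_n=\cos n\theta$ and $a_n=\sin n\theta$. The square roots of the Fej\'er means of the two spectral measures then differ by at most $2\gep$. The Fej\'er means for $\go'$ converge uniformly and $\gep$ is arbitrary, so those for $\go$ converge uniformly too. Hence $\go$ has a continuous spectral density, with $\|\sqrt f-\sqrt{f'}\|_\infty\le2\gep$.

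For small $t$, H\"older's inequality gives
\[
\Phi(ta)\le(1-\gep)\Phi'\big(ta/(1-\gep)\big)+\gep t^2|S|,
\]
and the same with $\Phi$ and $\Phi'$ exchanged. So Assumption \ref{h2} passes from $\go'$ to $\go$. This also completes the proof of Lemma \ref{approx}.

\medskip\noindent{\bf Class (d).} We use Nagaev's perturbation method. Let $P$ be the transition kernel and $\pi$ the invariant law. There is a $\pi$-integrable function $\mathcal V\ge1$ such that $(P-\pi)^n$ decays exponentially as an operator on $\{h:\sup|h|/\mathcal V<\infty\}$ \cite[Chapters 15--16]{MT}. Choose an equivalent norm for which $\|P-\pi\|\le r<1$.

For complex $z_1,\dots,z_N$, define $h_{N+1}=1$ and, going backwards,
\[
m_n=\pi(e^{z_ng}h_{n+1}),\qquad h_n=m_n^{-1}P(e^{z_ng}h_{n+1}).
\]
Then $\pi(h_n)=1$. If $\|h_{n+1}-1\|\le1$ and $z_n$ is small, then $|m_n-1|\le C|z_n|$ and
\[
\|h_n-1\|\le\frac{r+C|z_n|}{1-C|z_n|}\le1 .
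\]
So the recursion is well defined when $\max_n|z_n|$ is below a fixed constant, and $\bbE e^{\sum z_n\go_n}=\prod_nm_n$. Consequently $t\mapsto\Phi(ta)$ extends analytically to a fixed disc, on which it is bounded by $C|S|$. Cauchy's estimate gives Assumption \ref{h2}. The correlations decay exponentially, which gives Assumption \ref{h1}.

\medskip\noindent{\bf Class (e).} Let $\bbP_z$ be the law tilted by $e^{\langle z,\go\rangle}$, where $z$ is real and finitely supported, with $\|z\|_\infty\le t$. In a finite ferromagnet, the covariance of two spins is largest in zero field \cite[Corollary 1.3]{DSS}. With the FKG inequality, and after passing to infinite volume, we get
\[
0\le\Cov_z(\go_i,\go_j)\le\rho_{i-j}.
\]
The functions $\go_i+\go_j\pm\go_i\go_j$ are increasing, so also $|\Cov_z(\go_i\go_j,\go_l)|\le\rho_{i-l}+\rho_{j-l}$. Integrating in the field gives $|\bbE_z\go_i|\le\Ui t$ and $|\bbE_z[\go_i\go_j]-\rho_{i-j}|\le2\Ui t$. Hence
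\[
\sum_j|\Cov_z(\go_i,\go_j)-\rho_{i-j}|\le\sum_n\min\{\rho_n,Ct\},
\]
which tends to $0$ with $t$. Taylor's formula for $t\mapsto\Phi(ta)$ gives Assumption \ref{h2}. \qed

\section{Proof of Proposition \ref{cex}}

\noindent{\bf (i)} The Fej\'er means $\frac1N\bbE|\sum_{n=1}^Ne^{in\theta}\go_n|^2$ are unbounded. So for every $M$ and infinitely many $N$, there is $a\in[-1,1]^{(0,N]}$ with $Q(a)\ge4MN$. By convexity we may take $a_n=\pm1$. Then the positive or the negative part of $a$ is a pattern $\gs\in\{0,1\}^{(0,N]}$ with $Q(\gs)\ge MN$.

This pattern has probability at least $(K(1)/2)^N$. For large $N$ we have $\bbP(\langle\gs,\go\rangle\ge\sqrt MN)\ge e^{-N}$. Take $I_0=1$ and $\Gamma_0=\gb\sqrt M-|c|\gb^2-\log(2/K(1))$ in Lemma \ref{rare}. As $M$ is arbitrary, $\tf>0$ for every $c$.

\medskip\noindent{\bf (ii)} Let $f=1+M\ind_E$, where $E$ is a symmetric open set containing the points $\pi2^{-j}$, $j\ge1$. Choose $E$ so small that $\int\ind_E/|\theta|<\infty$ and $\ccop=4\int f\gamma\le2$. By Dini's test, $\sum_{|n|\le N}\rho_n\to1$.

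Let $\gs$ alternate runs of $n=2^j$ ones and $n$ zeros. Its Fourier coefficients at the frequencies $\pm\pi/n$ have modulus at least $1/\pi$. Hence $\liminf_NQ(\gs\ind_{(0,N]})/N>M':=2M/\pi^2$. For $s<1/(1+\ga)$ and large $N\in2n\N$, it follows that
\[
\bbP\big(\langle\gs\ind_{(0,N]},\go\rangle\ge s\gb M'N\big)\ge e^{-s^2\gb^2M'N/2}.
\]
The pattern has probability at least $(K(n)/2)^{N/n}$, and $n^{-1}\log(K(n)/2)\to0$ as $j\to\infty$. Lemma \ref{rare} gives $\tf>0$ for $0\le c<sM'/2$. Therefore $h_c^{\cop}(\gl)\ge M'\gl/(1+\ga)$.

\medskip\noindent{\bf (iii)} If $h\ge\pi(o)$, then $\go_n+h\ge0$ and $Z_N^{\cop}\le1$. Let $h<\pi(o)$. The return time to $o$ has no exponential moment \cite[Chapter 15]{MT}. So for every $I_0>0$ and infinitely many $N$, the chain avoids $o$ during $(0,N]$ with probability at least $e^{-I_0N}$. On this event $Z_N^{\cop}\ge\frac12K(N)e^{2\gl(\pi(o)-h)N}$. Lemma \ref{rare} gives $\tf>0$. \qed

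\end{document}
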